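\documentclass{article}

\usepackage{amsmath,amssymb}

\def\noi{\noindent}
\def\Pf{\noi{\bf Proof.\ \,}}
\def\eop{\hfill$\square$\vskip 0.15cm}

\def\Aut{{\rm Aut}}
\def\B{{\mathbb B}}
\def\M{{\mathbb M}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\one{{\bf 1}}
\def\V{V^{\natural}}
\def\VB{V\!B^{\natural}}
\def\La{L(\tfrac12,0)}
\def\Lb{L(\tfrac12,\tfrac12)}
\def\Lc{L(\tfrac12,\tfrac1{16})}
\def\So{S^{\rm odd}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{The Twisted Sector and the Automorphisms\\ of the shorter Moonshine Module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of H\"ohn's theorem that the shorter Moonshine module has
automorphism group $2\times\B$, where $\B$ is the Baby Monster. An elementary
calculation with Heisenberg operators in the twisted sector of the Moonshine module
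takes the place of Virasoro frames, binary codes and simple current extensions.
\end{abstract}


\section{Introduction}

In his thesis~\cite{Ho95}, H\"ohn split off a free fermion from the Moonshine
module $\V$ and obtained a vertex operator superalgebra $\VB$ of central charge
$23\frac12$, the {\it shorter Moonshine module}. He determined its symmetries
in~\cite{Ho02}. This note contains a short proof of his result.

\begin{thm}\label{main}
One has $\Aut(\VB)\cong 2\times\B$. Here $\B$ is the Baby Monster, and the first
factor is generated by the involution $\sigma$ which is $1$ on the even part and
$-1$ on the odd part of $\VB$.
\end{thm}

We know of two earlier proofs. The one in~\cite{Ho02} classifies the Ising vectors
of $\V$ and matches those lying in $\VB$ with a class of involutions of $\B$, using
the nine orbits of $2.\B$ on the $2A$ involutions of the Monster. This settles the
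problem in weight~$2$. An explicit Virasoro frame from~\cite{DGH} and an analysis of
its two codes then show that the even part of $\VB$ is generated in weight~$2$.
Yamauchi's proof~\cite{Ya} lifts automorphisms through simple current extensions.
It requires rationality, $C_2$-cofiniteness and the simple current property of
certain modules, which he establishes by refining Miyamoto's construction of $\V$
from codes. In return it also gives the irreducible modules of the even part.

We keep H\"ohn's division into two steps, as well as his idea of proving that $\B$
is a normal subgroup and applying Schur's lemma to its centralizer. In the first
step no classification is needed: the Miyamoto involutions generate a normal
subgroup which lies in the simple group $\B$, so one nontrivial involution is
enough. In the second step we do not look for generators of the whole algebra. We
use only the twisted sector, which is the odd part of a Fock space and is visibly
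generated by its vectors of weight~$2$. An automorphism which is trivial on this
sector is trivial everywhere.

\smallskip

The remainder of the introduction collects the facts about $\V$ that we use and
the definition of $\VB$. Section~2 carries out the two steps and deduces
Theorem~\ref{main}.

\bigskip

We work over $\C$ and write $Y(a,z)=\sum_n a_{(n)}z^{-n-1}$. The Moonshine module
of Frenkel, Lepowsky and Meurman~\cite{FLM} is a simple vertex operator algebra with
a $\Z_2$-grading
$$\V=V_\Lambda^+\oplus V_\Lambda^{T,+},$$
where $\Lambda$ is the Leech lattice. The second summand is the {\it twisted
sector}. We denote the Virasoro element by $\omega$. On the Griess algebra $\V_2$,
the product $a_{(1)}b$ is commutative, and $a_{(3)}b=(a,b)\one$ defines a
nondegenerate invariant form. Like both earlier proofs, ours starts from the
following theorem.

\begin{thm}[\cite{FLM,Ti}]\label{monster}
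The group $\Aut(\V)$ is the Monster $\M$.
\end{thm}

An {\it Ising vector\/} is a vector $u$ of weight~$2$ which is the Virasoro element
of a subalgebra isomorphic to $\La$. Under this subalgebra, $\V$ is a direct sum of
copies of $\La$, $\Lb$ and $\Lc$ (see~\cite{DMZ}). Miyamoto~\cite{Mi} showed that
the map
$$\tau_u=\exp(16\pi i\,u_{(1)}),$$
which is $-1$ on the copies of $\Lc$ and $1$ on the others, is an automorphism.

Fix $\lambda\in\Lambda$ with $(\lambda,\lambda)=4$, and let $\theta$ be the lift of
$-1$ which defines $V_\Lambda^+$. By~\cite{DMZ}, the two vectors
$$e,\ f\ =\ \tfrac1{16}\lambda(-1)^2\one\ \pm\ \tfrac14({\rm e}^\lambda+\theta{\rm e}^\lambda)
\ \in\ V_\Lambda^+$$
are Ising vectors with commuting vertex operators. In particular, $e_{(1)}f=0$ and
$(e,f)=0$. Up to scale, $e$ is the transposition axis, in the sense of
Conway~\cite{Co}, of an involution $t$ of class $2A$. We need the following standard
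facts about it (see~\cite{Gr,Co,MN,Mi,Atlas}; explicit formulas for the axis and its
eigenspaces can be found in~\cite{HS}, Sect.~2.1).
\begin{itemize}
\item[(A)] One has $t=\tau_e$, and $t$ is a noncentral element of the extraspecial
subgroup $Q\cong 2^{1+24}_+$ of $\M$ arising in the construction of $\V$. The
stabilizer of $e$ in $\M$ is the centralizer $C_\M(t)$, and
$C_\M(t)/\langle t\rangle\cong\B$. The group $\B$ is simple and has no outer
automorphisms.
\item[(B)] Put $\omega'=\omega-e$. The fixed space of $t$ in $\V_2$ is an orthogonal
sum
$$\C e\oplus\C\omega'\oplus X\oplus X',$$
and $e_{(1)}$ acts on the summands by $2$, $0$, $0$ and $\frac12$. The spaces $X$
and $X'$ are irreducible $C_\M(t)$-modules of dimensions $96255$ and $4371$.
\end{itemize}

Let $U$ be the fixed point subalgebra of $t$ in $\V$. Its decomposition under the
subalgebra generated by $e$ has the form
$$U=\VB_{(0)}\otimes\La\ \oplus\ \VB_{(1)}\otimes\Lb .$$
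The two multiplicity spaces are the even and the odd part of $\VB$, and $\omega'$ is
its Virasoro element. The superalgebra structure is such that $U$ is the even part of
the tensor product of $\VB$ with the free fermion $\La\oplus\Lb$ (\cite{Ho95},
Th.~3.1.3; \cite{Ya}, Sect.~3.3). That is,
\begin{equation}\label{tensor}
Y(a\otimes p,z)(b\otimes q)=\pm\,Y(a,z)b\otimes Y(p,z)q,
\end{equation}
with a sign depending only on the parities.


\section{Proof of the Theorem}

It is convenient to work in $U$. The map $g\mapsto g\otimes{\rm id}$ identifies
$\Aut(\VB)$ with
$$A=\{g\in\Aut(U)\mid ge=e\}.$$
Indeed, it is an injective homomorphism into $A$ by~(\ref{tensor}). Conversely, an
element of $A$ commutes with the modes of $e$, so by Schur's lemma it has the form
$g\otimes{\rm id}$ with a linear map $g$ preserving parity. This $g$ fixes $\one$ and
$\omega'$. Cancelling a nonzero factor $Y(p,z)q$ in~(\ref{tensor}) shows that it
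respects the vertex operators of $\VB$.

The involution $\sigma$ is central in $A$. It is $-1$ on $X'$ and $1$ on the other
summands in~(B). By~(A) and~(B), the restriction of $C_\M(t)$ to $U$ is a subgroup of
$A$ isomorphic to $\B$, which we again call $\B$.

\smallskip

We recall the structure of the twisted sector from~\cite{FLM}, Ch.~9 and~10. Choose an
orthonormal basis $h_1,\ldots,h_{24}$ of $\Lambda\otimes\C$ with $h_1=\lambda/2$. The
operators $h_i(r)$, $r\in\Z+\frac12$, satisfy
$$[h_i(r),h_j(s)]=r\,\delta_{ij}\,\delta_{r+s,0}.$$
They act on the polynomial ring $S$ in the variables $h_i(-r)$, $r>0$, where $h_i(r)$
for $r>0$ is $r$ times the derivative with respect to $h_i(-r)$. One has
$$V_\Lambda^{T,+}=\So\otimes T,$$
where $\So$ is spanned by the monomials of odd degree and $T$ is the faithful
irreducible $Q$-module of dimension $2^{12}$. The vectors of weight~$2$ are spanned by
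the $h_i(-\frac12)\otimes y$ with $y\in T$. The group $Q$ preserves both summands of
$\V$, acts on $\So\otimes T$ through the second factor, and fixes the weight~$2$
vectors
$$a_{ij}=h_i(-1)h_j(-1)\one\in V_\Lambda^+ .$$
On the twisted sector these vectors have the modes
\begin{align}
(a_{ij})_{(n+1)}&=\sum_{r+s=n}h_i(r)h_j(s)\qquad (i\ne j,\ n\in\Z),\label{offdiag}\\
\tfrac12(a_{ii})_{(1)}&=D_i+\tfrac1{16},\qquad\hbox{where }
D_i=\sum_{r>0}h_i(-r)h_i(r).\label{diag}
\end{align}
The operator $D_i$ is diagonal on monomials and has eigenvalues in $\frac12\Z$.

Since $t$ is a noncentral involution of $Q$, its fixed space $T^+$ in $T$ is nonzero.
Hence $U$ contains all $a_{ij}$ and has the $\Z_2$-grading
\begin{equation}\label{grading}
U=(U\cap V_\Lambda^+)\oplus N,\qquad N=\So\otimes T^+\ne0 .
\end{equation}

\begin{prop}\label{normal}
One has $A=C_A(\B)\times\B$.
\end{prop}
\Pf Let $E$ be the set of Ising vectors $u\in U$ with $e_{(1)}u=0$. For $u\in E$ we
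have $u_{(1)}e=0$, so $\tau_u$ fixes $e$. By Theorem~\ref{monster} and~(A), $\tau_u$
lies in $C_\M(t)$. Thus the restrictions $\tau_u|_U$, $u\in E$, generate a subgroup
$H$ of $\B$. An element $g\in A$ permutes $E$ and conjugates $\tau_u|_U$ to
$\tau_{gu}|_U$. Therefore $H$ is normal in $A$.

The set $E$ contains $f$, and $e+f=\frac12a_{11}$. By~(\ref{diag}),
$$\tau_e\tau_f=\exp\bigl(16\pi i\,(D_1+\tfrac1{16})\bigr)=-1$$
on the twisted sector. So $\tau_f=-1$ on $N$, and $H\ne1$. As $\B$ is simple, it
follows that $H=\B$. A normal subgroup with trivial center and without outer
automorphisms is a direct factor, with its centralizer as complement. \eop

\begin{prop}\label{weighttwo}
If $c\in C_A(\B)$, then $c$ or $c\sigma$ is the identity on $U_2$.
\end{prop}
\Pf The automorphism $c$ fixes $e$ and $\omega'$ and preserves the form, so it
preserves $X$ and $X'$. By Schur's lemma it acts on them by nonzero scalars $\alpha$
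and $\beta$. The form is nondegenerate on $X'$, hence $\beta=\pm1$. After multiplying
$c$ by $\sigma$ if necessary, we have $\beta=1$.

Since $e_{(1)}f=0$, $(f,\omega')=\frac14$ and $(\omega',\omega')=\frac{47}4$, we can
write $f=\frac1{47}\omega'+u$ with $u\in X$. Here $u\neq0$, because $(f,f)=\frac14$.
The operator $\omega'_{(1)}$ acts as $2$ on $\C\omega'\oplus X$, so the equation
$f_{(1)}f=2f$ gives
$$u_{(1)}u\equiv\bigl(2-\tfrac4{47}\bigr)u\pmod{\C\omega'}.$$
Applying $c$ yields $\alpha^2=\alpha$, that is, $\alpha=1$. \eop

For the second step we need a lemma on the Fock space. Arguments of this kind go back
to the proof in~\cite{FLM}, Ch.~12, that $\V$ is generated by the Griess algebra.

\begin{lem}\label{fock}
Let $K$ be a subspace of $\So\otimes T$ which is invariant under the modes of all
$a_{ij}$. If $K$ contains $h_l(-\frac12)\otimes y$ for some $l$ and some $y\in T$,
then it contains $\So\otimes y$.
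\end{lem}
\Pf We show that $K$ is invariant under every product $h_i(r)h_j(s)$.

Let $i\ne j$. By~(\ref{diag}), $K$ is invariant under $D_i$ and is therefore spanned
by eigenvectors of $D_i$. Let $v\in K$ be one of them, with eigenvalue $d$. For every
$n\in\Z$, the finite sum $\sum_{r+s=n}h_i(r)h_j(s)v$ lies in $K$ by~(\ref{offdiag}).
Its terms belong to the distinct eigenvalues $d-r$ of $D_i$. So each term lies in $K$.

Let $i=j$ and $v\in K$. Choose $k\ne i$, and choose $m\in\Z+\frac12$ positive and so
large that $h_k(m)v=0$. Then
$$m\,h_i(r)h_i(s)v=\bigl(h_i(r)h_k(m)\bigr)\bigl(h_i(s)h_k(-m)\bigr)v ,$$
and the right side lies in $K$ by the first case.

Applying $2\,h_i(-r)h_l(\frac12)$ to $h_l(-\frac12)\otimes y$, we now find
$h_i(-r)\otimes y\in K$ for all $i$ and all $r>0$. Repeated multiplication by pairs of
variables gives all monomials of odd degree. \eop

\begin{prop}\label{faithful}
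An automorphism $c$ of $U$ which is the identity on $U_2$ is the identity.
\end{prop}
\Pf Let $K$ be the space of vectors in $N$ fixed by $c$. It contains
$h_l(-\frac12)\otimes T^+$ for all $l$, as these vectors have weight~$2$. It is
invariant under the modes of the $a_{ij}$, as these preserve $N$ and $ca_{ij}=a_{ij}$.
Lemma~\ref{fock} gives $K=N$.

Now let $v\in U\cap V_\Lambda^+$ and $0\ne w\in N$. All $v_{(n)}w$ lie in $N$, so
$$(cv)_{(n)}w=(cv)_{(n)}(cw)=c(v_{(n)}w)=v_{(n)}w .$$
Thus $Y(cv-v,z)w=0$. In a simple vertex operator algebra such as $\V$, one has
$Y(a,z)b\ne0$ whenever $a\ne0$ and $b\ne0$ (\cite{DL}, Prop.~11.9). Hence $cv=v$, and
$c=1$ by~(\ref{grading}). \eop

\medskip

We can now prove Theorem~\ref{main}. Propositions~\ref{weighttwo} and~\ref{faithful}
show that $C_A(\B)=\{1,\sigma\}$. By Proposition~\ref{normal},
$\Aut(\VB)\cong A=\langle\sigma\rangle\times\B$. \eop

\medskip

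{\it Remark:\/} The method also gives $\Aut(\VB_{(0)})\cong\B$, which is proved along
the way in~\cite{Ho02} and~\cite{Ya}. Replace $U$ by $U^0=\VB_{(0)}\otimes\La$ and $N$
by $N^0=N\cap U^0$. Let $N'$ be the subspace of $N$ in which no variable $h_1(-r)$
occurs. By~(\ref{diag}), this is the $\frac1{16}$-eigenspace of $(e+f)_{(1)}$ on $N$.
Since $\tau_f=-1$ on $N$, the eigenvalues of $f_{(1)}$ on $N$ are at least
$\frac1{16}$, while those of $e_{(1)}$ are nonnegative. So $e_{(1)}$ vanishes on $N'$,
and $0\ne N'\subset N^0$. In particular, $\tau_f$ is nontrivial on $U^0$, and the
proofs of Propositions~\ref{normal} and~\ref{weighttwo} apply, with $X'$ and $\sigma$
absent.

The $a_{ij}$ with $i,j\ge2$ lie in $U^0$, and the proof of Lemma~\ref{fock} is
unchanged if the index~$1$ is left out. An automorphism of $U^0$ which is trivial in
weight~$2$ is therefore trivial on $N'$. Under the subalgebra generated by $e$ and
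$f$, the space $N^0$ is a sum of copies of $\La\otimes\Lc$, whose highest weight
vectors lie in $N'$. So the automorphism is trivial on $N^0$, and then on $U^0$ as in
the proof of Proposition~\ref{faithful}.

\end{document}
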